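\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator*{\avg}{avg}

\title{Covering Directed Cycles of Fixed Length:\\ Optimal Threshold Rounding and a Disproof of the $k/2$ Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the problem of meeting all directed cycles of a fixed length $k\ge3$ by a cheapest set of arcs.
McDonald, Puleo, and Tennenhouse conjectured for $k=3$, and Yuster for general $k$, that $k/2$ times the maximum number of arc-disjoint $k$-cycles is always enough arcs.
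We disprove this conjecture for every $k\ge3$.
We show that the integrality gap of the natural LP-relaxation equals the best ratio of a threshold rounding, and that this ratio is at least $k/2+1/60$.
We also determine the gap asymptotically: it lies between $\gamma k-2\sqrt{k}$ and $\gamma k$, where $\gamma\in(0.539,0.555]$ is an absolute constant defined by a one-dimensional extremal problem.
The upper bound gives a deterministic $5k/9$-approximation algorithm, improving the ratios $9/5$ for triangles, $25/8$ for $k=5$, and $2k/3$ in general.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $k\ge3$ be a fixed integer and $D=(V,A)$ a digraph.
Digraphs have no loops but may have parallel arcs.
An \textit{oriented graph} is a digraph with at most one arc between any two vertices, and a \textit{$k$-cycle} is a directed cycle on $k$ distinct vertices.
Given weights $w\in\mathbb{R}^A_{\ge0}$, the \textit{directed $k$-cycle cover problem} asks for
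\[
\tau_k(D,w):=\min\{w(F)\mid F\subseteq A\text{ meets every $k$-cycle of }D\}.
\]
We omit $w$ when all weights are $1$, and write $\nu_k(D)$ for the maximum number of arc-disjoint $k$-cycles.

Tuza \cite{tuza} conjectured that the triangles of an undirected graph can be covered by twice as many edges as there are triangles in a maximum edge-disjoint packing, and asked about the directed analogue.
McDonald, Puleo, and Tennenhouse \cite{mpt} proved $\tau_3(D)<2\nu_3(D)$ whenever $D$ has a $3$-cycle, and conjectured that $2$ can be replaced by $3/2$.
Yuster \cite{yuster} extended their conjecture to all lengths.

\begin{conjecture}[\cite{mpt} for $k=3$, and \cite{yuster}]
\label{conj}
Every digraph $D$ with sufficiently many vertices satisfies $\tau_k(D)\le\frac k2\,\nu_k(D)$.
\end{conjecture}

\paragraph*{LP-relaxation.}
Let $\tau_k^*(D,w)$ be the optimal value of
\begin{align*}
(\mathrm{LP})\qquad\text{minimize}&\quad w^\top x\\
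\text{subject to}&\quad x\in\mathbb{R}^A_{\ge0},\qquad \sum_{a\in C}x(a)\ge1\ \text{ for every $k$-cycle }C.
\end{align*}
Its \textit{integrality gap} $\gap_k$ is the supremum of $\tau_k(D,w)/\tau_k^*(D,w)$ over all inputs with $\tau_k^*(D,w)>0$.
Weak duality gives $\nu_k(D)\le\tau_k^*(D)$.

Kortsarz, Langberg, and Nutov \cite{kln} gave a $(k-1)$-approximation algorithm.
Cooper, Grzesik, Kabela, and Kr\'al' \cite{cgkk} showed $3/2\le\gap_3\le9/5$.
Yuster \cite{yuster} showed $k/2\le\gap_k\le2k/3$ for $k\ge4$, and $\gap_5\le25/8$.
To our knowledge these are the best previous bounds.

\paragraph*{Our results and techniques.}
Two random variables are \textit{conditionally i.i.d.} if they are independent and identically distributed given some auxiliary random variable.
Let $\gamma$ be the infimum of all $c$ for which there are conditionally i.i.d.\ $X,Y\in[0,1]$ with
\begin{equation}
\label{eq:gamma}
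\Pr[1+X-Y\le s]\le cs\qquad\text{for every }s\ge0.
\end{equation}
Our first two results improve all the upper bounds above.

\begin{theorem}
\label{thm:upper}
For every $k\ge3$ we have $\gap_k\le\gamma k$. Moreover, $\gamma\le0.555$.
\end{theorem}

\begin{theorem}
\label{thm:alg}
For fixed $k\ge3$, the directed $k$-cycle cover problem has a deterministic polynomial-time $5k/9$-approximation algorithm.
\end{theorem}

The constant $\gamma$ is asymptotically optimal, and the gap exceeds $k/2$ for every $k$.

\begin{theorem}
\label{thm:lower}
For every $k\ge3$ we have $\gap_k\ge\max\{k/2+1/60,\ \gamma k-2\sqrt k\}$. Moreover, $\gamma>0.539$.
\end{theorem}

\begin{theorem}
\label{thm:counter}
Let $k\ge3$ and $0<c<\gap_k$. There is $\beta>0$ such that, for every sufficiently large $n$, some oriented graph $D$ on $n$ vertices satisfies
\[
\tau_k(D)\ge c\,\tau_k^*(D)+\beta n^2\ge c\,\nu_k(D)+\beta n^2.
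\]
In particular, Conjecture \ref{conj} is false for every $k\ge3$, even with an additive $o(n^2)$ error.
\end{theorem}

We do not have a closed form for $\gamma$, nor the numerical value of $\gap_k$ for any single $k$.
For triangles our bounds give $1.516<\gap_3\le1.665$.

The starting point is the rounding behind Mizutani's $k/2$-approximation for monotone submodular cost allocation \cite{mizutani}, which goes back to Lov\'asz's theorem on $k$-partite hypergraphs \cite{lovasz}.
There, each of $k$ chains of level sets is cut at a threshold, and the $k$ thresholds are read from a column of a matrix.
The column sums are bounded, which gives feasibility.
Each row is uniformly distributed, which bounds the cost.

The arcs of a digraph do not fall into $k$ classes, so we give every arc its own threshold and require a bounded sum around every closed walk of length $k$.
We call this a \textit{threshold system}.
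Differences of random vertex potentials telescope around a walk, and this yields Theorems \ref{thm:upper} and \ref{thm:alg}.

Ratio $k/2$ would require uniform thresholds with a constant sum, as in Lov\'asz's matrix.
We show that a constant sum forces the thresholds to be differences of potentials.
Such a difference has a nonnegative characteristic function, whereas a centered uniform variable does not.
A quantitative form of this argument gives the bound $k/2+1/60$ for threshold systems.

It remains to show that no other rounding does better.
Duality gives a hard instance in which only a prescribed family of closed walks has to be covered.
We then destroy all other short closed walks by a sequence of lifts that almost preserve the optimum.
This is possible because, in an oriented graph, a $k$-cycle has at least two arcs outside any other closed walk of length at most $k$.

\paragraph*{Related work.}
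The closest works are \cite{cgkk,yuster}, whose upper bounds round (LP) with the help of a random partition of the vertices.
Krivelevich \cite{krivelevich} proved the fractional versions of Tuza's conjecture.
Guruswami and Sandeep \cite{gs} combined thresholds with random vertex colorings for its hypergraph generalization, which is due to Aharoni and Zerbib \cite{az}.

Our lower bound borrows several ideas.
Duality between rounding schemes and integrality gaps was used for multiway cut by Karger et al.\ \cite{karger}.
Baron and Kahn \cite{bk} used triangle-free expanders and random blow-ups to show that Tuza's conjecture is asymptotically tight for dense graphs.
We also use random Cayley graphs \cite{ar} and the dense model theorem \cite{gt,gowers,rttv}, in its cut-norm form (see \cite{cfz}).

\paragraph*{Organization.}
Section \ref{sec:alg} introduces threshold systems and proves Theorems \ref{thm:upper} and \ref{thm:alg}.
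Section \ref{sec:lower} proves Theorems \ref{thm:lower} and \ref{thm:counter}.
Section \ref{sec:app} gives three applications.
The appendix contains a proof of the dense model theorem in the form we need.

\section{Approximation algorithm}
\label{sec:alg}
A \textit{closed $k$-walk} is a cyclic sequence of $k$ arcs in which the head of each arc is the tail of the next.
Vertices and arcs may repeat, and sums along a walk count repetitions.
For a finite set $V$, let $K_V$ be the digraph with one arc $(u,v)$ for each ordered pair of distinct vertices.
A \textit{$(k,c)$-threshold system} on $V$ is a random nonnegative function $\theta$ on the arcs of $K_V$ such that
\begin{enumerate}
\item[(T1)] the sum of $\theta$ along every closed $k$-walk is always at most $1$;
\item[(T2)] $\Pr[\theta(u,v)\le s]\le cs$ for every arc $(u,v)$ and every $s\ge0$.
\end{enumerate}
Let $c_k$ be the infimum of all $c$ such that every finite set carries a $(k,c)$-threshold system.
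We prove the following more general result, whose two directions occupy this section and the next.

\begin{theorem}
\label{thm:exact}
For every $k\ge3$ we have $\gap_k=c_k$.
\end{theorem}

\begin{lemma}
\label{lem:round}
We have $\gap_k\le c_k$.
\end{lemma}
\begin{proof}
Let $x$ be feasible for (LP), and let $\theta$ be a $(k,c)$-threshold system on $V$.
Let $F$ consist of the arcs $a$ with $x(a)\ge\theta(u,v)$, where $u$ is the tail and $v$ the head of $a$.
If a $k$-cycle avoided $F$, its $x$-sum would be smaller than its $\theta$-sum, which is at most $1$ by (T1).
Hence $F$ meets every $k$-cycle.
By (T2), $\E[w(F)]\le c\,w^\top x$.
\end{proof}

\begin{lemma}
\label{lem:potential}
We have $c_k\le\gamma k$.
\end{lemma}
\begin{proof}
Let $X,Y$ satisfy (\ref{eq:gamma}).
Sample the auxiliary variable once, and then draw independent values $X_v$, $v\in V$, from the conditional law of $X$.
Set
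\begin{equation}
\label{eq:theta}
\theta(u,v):=\frac{1+X_u-X_v}{k}\ge0.
\end{equation}
The sum along a closed walk of length $\ell$ is exactly $\ell/k$, so (T1) holds.
By (\ref{eq:gamma}), (T2) holds with constant $ck$.
\end{proof}

Independent uniform $X,Y$ already satisfy (\ref{eq:gamma}) with $c=2-\sqrt2<0.586$.
The arcsine law does better.

\begin{lemma}
\label{lem:arcsine}
Let $X,Y$ be independent copies of $(1+\cos\varphi)/2$, where $\varphi$ is uniform on $[0,\pi]$.
Then (\ref{eq:gamma}) holds with $c=0.555$.
\end{lemma}
\begin{proof}
Let $K(r):=\int_0^{\pi/2}(1-r^2\sin^2\psi)^{-1/2}d\psi$ and $b:=2/\pi^2$.
The variable $Z:=X-Y$ is symmetric, and its density at $s\in(0,1)$ is
\[
z(s)=\frac1{\pi^2}\int_0^{1-s}\frac{dy}{\sqrt{y(1-y)(y+s)(1-s-y)}}
=\frac{2b}{1+s}K\!\left(\frac{1-s}{1+s}\right)=b\,K\!\left(\sqrt{1-s^2}\right).
\]
Here we substituted $y=(1-s)(1+\sin\psi)/2$ and then applied Landen's transformation.
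Thus $z$ is decreasing on $(0,1)$, with integral $1/2$.
It follows that $\Pr[Z\le-s]\le(1-s)/2$ for $s\in[0,1]$, which proves (\ref{eq:gamma}) on $[0,1]$.

It remains to show that $\Psi(s):=\frac12+\int_0^sz-c(1+s)$ is nonpositive for $s\in[0,1]$.
We use the classical expansion \cite[(19.12.1)]{dlmf}
\[
K\!\left(\sqrt{1-s^2}\right)=\sum_{m\ge0}\binom{2m}{m}^{2}\frac{s^{2m}}{16^m}\left(\ln\frac4s-\sum_{j=1}^m\frac{1}{j(2j-1)}\right).
\]
Since $\binom{2m}{m}^2/16^m\le1/4$ for $m\ge1$, it gives
\[
z(s)\le b\,(1+0.275s^2)\ln(4/s)\qquad\text{for }0<s\le0.3.
\]
In particular $z(0.3)<0.54<c$, so $\Psi$ decreases on $[0.3,1]$.
We also have $0.275\,b\int_0^{0.3}r^2\ln(4/r)\,dr<0.0015$.
Hence, for $0<s\le0.3$,
\[
\Psi(s)\le\tfrac12-c+0.0015+\bigl(bs\ln(4/s)+bs-cs\bigr).
\]
The last bracket is largest at $s=4e^{-c/b}$, where it equals $4be^{-c/b}<0.0525$.
Therefore $\Psi(s)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
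Combine Lemmas \ref{lem:round}, \ref{lem:potential}, and \ref{lem:arcsine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
For fixed $k$, (LP) has polynomial size.
Let $\eta:=10^{-3}$, and take $X,Y$ from Lemma \ref{lem:arcsine}.
Divide $[0,\pi]$ into a constant number of equal intervals, so short that there is a rational $X'\in[0,1]$, constant on each interval, with $|X'-X|\le\eta/2$.
Define $Y'$ likewise. Then
\[
1+(1-\eta)(X'-Y')\ge\eta+(1-\eta)(1+X-Y-\eta)\ge(1-\eta)(1+X-Y).
\]
So $(1-\eta)X'$ and $(1-\eta)Y'$ satisfy (\ref{eq:gamma}) with $c=0.555/0.999=5/9$.
Use these potentials in (\ref{eq:theta}) and round as in Lemma \ref{lem:round}.
Each vertex makes one of constantly many equally likely choices, and the weight of the output is a sum of terms that depend on two vertices each.
The method of conditional expectations therefore finds a cover of weight at most $(5k/9)\tau_k^*(D,w)$ in polynomial time.
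\end{proof}

\section{Lower bounds}
\label{sec:lower}
Section \ref{subsec:limits} bounds $c_k$ and $\gamma$ from below.
Section \ref{subsec:dual} turns the nonexistence of a threshold system into a covering instance, and Section \ref{subsec:lift} converts this instance into an oriented graph.

\subsection{Limits of threshold systems}
\label{subsec:limits}

\begin{lemma}
\label{lem:sixty}
We have $c_k\ge k/2+1/60$.
\end{lemma}
\begin{proof}
Otherwise, every finite set carries a $(k,c)$-threshold system for some $c=k/2+\sigma$ with $0\le\sigma<1/60$.
Take such a system $\theta$ on a set $V$ of size $n$.
For $u\ne v$, let $\Phi$ be the distribution function of $\theta:=\theta(u,v)$, and put $U(u,v):=(1-\xi)\Phi(\theta-)+\xi\Phi(\theta)$, where $\xi$ is an independent uniform variable on $[0,1]$.
Then $U(u,v)$ is uniform on $[0,1]$, and $U(u,v)\le c\,\theta(u,v)$ by (T2).
Also put $U(v,v):=-k$.
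For all $v_0,\ldots,v_{k-1}\in V$, with indices modulo $k$, we then have
\[
\Delta:=c-\sum_{j=0}^{k-1}U(v_j,v_{j+1})\ge0.
\]
This follows from (T1) if no two consecutive vertices are equal, and from $U\le1$ otherwise.

Fix an outcome of $U$, and let $\avg$ denote the average over independent uniform vertices.
Set
\[
m:=\avg_{u,v}U(u,v),\qquad f(u):=\avg_vU(u,v),\qquad g(v):=\avg_uU(u,v).
\]
Averaging $\Delta$ with no vertex fixed, with $v_0=u$ fixed, and with $(v_0,v_1)=(u,v)$ fixed gives the nonnegative quantities
\begin{align*}
d_0&=c-km,\\
d_1(u)&=c-f(u)-g(u)-(k-2)m,\\
d_2(u,v)&=c-U(u,v)-f(v)-g(u)-(k-3)m.
\end{align*}
Both $d_1$ and $d_2$ have average $d_0$.
With $r(u):=d_1(u)-d_0/k$, these identities give
\begin{equation}
\label{eq:decomp}
U(u,v)-c/k=f(u)-f(v)+r(u)-d_2(u,v).
\end{equation}
Let $\lambda:=3\pi$ and $y:=\lambda d_0$. Define
\[
P:=\avg_ue^{i\lambda(f(u)+r(u))},\qquad Q:=\avg_ue^{i\lambda f(u)},\qquad h:=\avg_{u,v}\cos\bigl(\lambda(U(u,v)-c/k)\bigr).
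\]
We have $|P-Q|\le\lambda\avg|r|\le(1+1/k)y\le4y/3$.
Hence $\operatorname{Re}(P\overline Q)\ge-|P-Q|^2/4\ge-4y^2/9$.
Since the cosine is $1$-Lipschitz, (\ref{eq:decomp}) implies
\[
h\ge\operatorname{Re}(P\overline Q)-\lambda\avg d_2\ge-4y^2/9-y.
\]
This gives $h\ge-4y/3$ when $y\le3/4$.
For larger $y$ the same bound follows from $h\ge-1$.
Thus $h\ge-4\pi d_0$ for every outcome.

Now take expectations over $U$ and let $n\to\infty$.
The pairs with $u=v$ become negligible, so $\E[d_0]\to\sigma$ and
\[
\E[h]\to\int_0^1\cos\bigl(3\pi(s-\tfrac12-\tfrac\sigma k)\bigr)\,ds=-\frac2{3\pi}\cos\frac{3\pi\sigma}k.
\]
As $3\pi\sigma/k\le\pi/60$, we obtain $\sigma\ge\cos(\pi/60)/(6\pi^2)>0.0168>1/60$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:gammalower}
We have $\gamma>0.539$.
\end{lemma}
\begin{proof}
Suppose that $X,Y$ satisfy (\ref{eq:gamma}), and put $Z:=X-Y$ and $G(s):=\Pr[Z>s]$.
Since $Z$ is symmetric, (\ref{eq:gamma}) gives
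\[
c(1-s)-(2c-1)\le G(s)\le c(1-s)\qquad\text{for }s\in[0,1].
\]
Conditionally on the auxiliary variable, the expectation of $e^{i\lambda Z}$ is a squared modulus.
So $\E[\cos\lambda Z]\ge0$ for every real $\lambda$.
Take $\lambda:=4.5\in(\pi,2\pi)$.
Use the lower bound on $G$ for $s\le\pi/\lambda$, where $\sin\lambda s\ge0$, and the upper bound for the remaining $s$.
This yields
\[
0\le\E[\cos\lambda Z]=1-2\int_0^1\lambda\sin(\lambda s)\,G(s)\,ds\le1-2c\left(1-\frac{\sin\lambda}\lambda\right)+4(2c-1).
\]
Hence $c\ge3/(6+2\sin(\lambda)/\lambda)>0.53902$.
\end{proof}

\begin{lemma}
\label{lem:asymp}
We have $c_k\ge\gamma k-2\sqrt k$.
\end{lemma}
\begin{proof}
The right-hand side is negative for $k<9$, so assume $k\ge9$.
Let $m:=\lceil\sqrt k\rceil\ge3$ and $\rho:=1/(k-m-1)$, and let $\theta$ be a $(k,c)$-threshold system on a set $V$ of size $m$.

Consider a directed cycle $C$ of $K_V$, of length $\ell$.
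Write $k=r\ell+j$ with $2\le j\le\ell+1$.
Since $m\ge3$, each vertex lies on a closed $j$-walk.
Appending such a walk to $r$ turns around $C$ gives a closed $k$-walk.
By (T1) and $\theta\ge0$, the $\theta$-sum of $C$ is at most $1/r=\ell/(k-j)\le\rho\ell$.

Thus the arc lengths $\rho-\theta$ have no negative cycle.
The distances $p(v)$ from a fixed vertex satisfy
\[
0\le\theta(u,v)\le\rho+p(u)-p(v)\qquad\text{for all }u\ne v.
\]
In particular $X_v:=(p(v)-\min p)/\rho$ lies in $[0,1]$.
Choose $u,v\in V$ independently and uniformly.
Then $X_u$ and $X_v$ are i.i.d.\ given $\theta$.
The value $1+X_u-X_v$ is at least $\theta(u,v)/\rho$ if $u\ne v$, and equals $1$ if $u=v$.
By (T2),
\[
\Pr[1+X_u-X_v\le s]\le c\rho s+s/m.
\]
So $\gamma\le c\rho+1/m$.
Using $\gamma\le0.555$ and $k\ge9$, we get $c\ge\gamma k-\gamma(m+1)-k/m\ge\gamma k-2\sqrt k$.
\end{proof}

\subsection{Covering a prescribed family of walks}
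\label{subsec:dual}
An \textit{instance} $I=(M,w,x,\W)$ consists of a digraph $M$, positive arc weights $w$, nonnegative arc values $x$, and a family $\W$ of closed $k$-walks, each with $x$-sum at least $1$.
A \textit{cover} of $I$ is a set of arcs meeting every member of $\W$.
Let $\tau(I)$ be the minimum weight of a cover, and let $\mathrm{val}(I):=w^\top x$.

\begin{lemma}
\label{lem:dual}
For every $0<c<c_k$ there is an instance $I$ with $\tau(I)>c\cdot\mathrm{val}(I)$.
\end{lemma}
\begin{proof}
Choose a positive integer $L$ with $c':=c(1+k/L)<c_k$, and a set $V$ that carries no $(k,c')$-threshold system.
Systems restrict to subsets, so we may assume $|V|\ge3$.
For each arc $(u,v)$ of $K_V$ and each $j\in\{0,\ldots,L\}$, let $M$ have an arc $(u,v,j)$ from $u$ to $v$ with value $j/L$.
Let $\W$ consist of all closed $k$-walks with value sum at least $1$.

For a cover $F$, let $q_F(u,v)$ be the largest $j$ with $(u,v,j)\notin F$, or $-1$ if there is none.
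Let $p_j(F)$ be the fraction of arcs of $K_V$ on which $q_F<j$.
We claim that no convex combination of the vectors $p(F)$ is coordinatewise at most $(cj/L)_{j=0}^L$.

Suppose that one is.
Sample $F$ from this combination and apply a uniformly random permutation of $V$.
The resulting function $q$ satisfies $\Pr[q(u,v)<j]\le cj/L$ for all $(u,v)$ and all $j\in\{0,\ldots,L\}$.
Taking $j=0$ shows that $q\ge0$ with probability one.
The arcs $(u,v,q(u,v))$ avoid a cover, so $q$ sums to at most $L-1$ along every closed $k$-walk of $K_V$.
In particular $q\le L-1$.

Let $\xi$ be an independent uniform variable on $[0,1]$, and set $\theta:=(q+\xi)/(L+k)$.
Then (T1) holds.
The function $s\mapsto\Pr[q(u,v)+\xi\le s]$ interpolates linearly between the values $\Pr[q(u,v)<j]$, and it reaches $1$ by $s=L$.
It is therefore at most $cs/L$, and (T2) holds with constant $c'$.
This contradicts the choice of $V$ and proves the claim.

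By strict separation, there are $w_0,\ldots,w_L\ge0$ with
\[
\sum_jw_jp_j(F)>c\sum_jw_j\,j/L\qquad\text{for every cover }F.
\]
There are finitely many covers, so a small perturbation makes every $w_j$ positive.
Give the arc $(u,v,j)$ weight $w_j$.
A cover $F$ contains $(u,v,j)$ whenever $q_F(u,v)<j$, and so
$w(F)\ge|V|(|V|-1)\sum_jw_jp_j(F)>c\cdot\mathrm{val}(I)$.
\end{proof}

\subsection{From instances to oriented graphs}
\label{subsec:lift}
Let $\Omega$ be a finite set, with the uniform measure.
The \textit{cut norm} of $h:\Omega^2\to\mathbb{R}$ is
\[
\cut h:=\max_{S,T\subseteq\Omega}\bigl|\E_{y,z}[h(y,z)1_S(y)1_T(z)]\bigr|.
\]
By linearity, the maximum does not grow if $1_S$ and $1_T$ are replaced by functions with values in $[0,1]$.
The following dense model theorem is proved in Appendix \ref{app:dense}.

\begin{lemma}[\cite{gowers,rttv}; see also \cite{cfz}]
\label{lem:dense}
For every $\eta>0$ there is $\delta>0$, independent of $\Omega$, with the following property.
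If $0\le g\le\mu$ on $\Omega^2$ and $\cut{\mu-1}\le\delta$, then some $\tilde g:\Omega^2\to[0,1]$ satisfies $\cut{g-\tilde g}\le\eta$.
\end{lemma}

Let $I=(M,w,x,\W)$ be an instance with $M=(V,A)$.
For each $a\in A$, choose a nonempty relation $R_a\subseteq\Omega^2$, and put $\mu_a:=(|\Omega|^2/|R_a|)\,1_{R_a}$.
We call $a$ \textit{full} if $R_a=\Omega^2$.
These relations define a \textit{lift} $I'$ on the vertex set $V\times\Omega$.
For each arc $a$ from $u$ to $v$ and each $(y,z)\in R_a$, the lift has an arc from $(u,y)$ to $(v,z)$, with weight $w(a)/|R_a|$ and value $x(a)$.
Its family $\W'$ consists of all $k$-cycles that project to members of $\W$.
Note that $\mathrm{val}(I')=\mathrm{val}(I)$, and that a lift of an oriented graph is an oriented graph.

\begin{lemma}
\label{lem:lift}
For every instance $I$, every $\epsilon>0$, and every $B\ge1$, there is $\delta>0$ such that a lift satisfies $\tau(I')\ge\tau(I)-\epsilon$ whenever $\cut{\mu_a-1}\le\delta$ for all $a\in A$ and one of the following holds:
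\begin{enumerate}
\item[(a)] $|\Omega|\ge1/\delta$, and $\mu_a\le B$ for all $a$;
\item[(b)] every member of $\W$ is a $k$-cycle with at least two full arcs, and every $\mu_a$ has all row and column averages equal to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\zeta>0$ with $3\zeta w(A)\le\epsilon$.
Next choose $0<\eta\le\zeta$ with
\begin{equation}
\label{eq:eta}
|\W|\left(2k^2B^k\eta/\zeta^k\right)^{1/2^k}\le\zeta,
\end{equation}
and take $\delta\le\eta$ from Lemma \ref{lem:dense}.

Let $F'$ be a cover of $I'$.
Obtain $g_a$ from $\mu_a$ by setting it to zero on the pairs whose arcs belong to $F'$.
The weight of $F'$ is then $\sum_aw(a)(1-\E[g_a])$.
Let $\tilde g_a$ be given by Lemma \ref{lem:dense}, with $\tilde g_a:=g_a$ when $a$ is full.
For functions $h_1,\ldots,h_k$ on $\Omega^2$, write
\[
t(h_1,\ldots,h_k):=\E\prod_{j=1}^kh_j(y_{j-1},y_j),
\]
where $y_1,\ldots,y_k\in\Omega$ are independent and uniform and $y_0=y_k$.
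Fix a walk $(a_1,\ldots,a_k)\in\W$.
We first show that
\begin{equation}
\label{eq:count}
t(\tilde g_{a_1},\ldots,\tilde g_{a_k})\le2k^2B^k\eta.
\end{equation}
Since $F'$ is a cover, $t(g_{a_1},\ldots,g_{a_k})=0$ in case (b).
In case (a), only tuples with a repeated entry can contribute, so this quantity is at most $k^2B^k\delta$.
Now replace the $g_{a_j}$ by the $\tilde g_{a_j}$ one position at a time.
It suffices to show that each replacement changes $t$ by at most $B^k\eta$.

In case (a), fix all variables except $y_{j-1}$ and $y_j$.
Because $k\ge3$, the other $k-1$ factors multiply to a function of $y_{j-1}$ times a function of $y_j$.
Each factor lies in $[0,B]$, so the change is at most $B^{k-1}\eta$.

In case (b), we may assume that $a_j$ is not full.
The other positions form a path from $y_j$ to $y_{j-1}$ containing two full arcs.
Fix a variable $y_i$ that lies between these two arcs on the path.
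It splits the path into two subpaths.
On each subpath, all factors have row and column averages at most $1$, and one factor is bounded by $1$.
Averaging over the inner variables of the subpaths therefore leaves a function of $y_j$ and a function of $y_{j-1}$, both with values in $[0,1]$.
The change is at most $\eta$.
This proves (\ref{eq:count}).

Let $T_a:=\{(y,z)\mid\tilde g_a(y,z)>\zeta\}$.
Choose independent uniform elements $y_v\in\Omega$ for $v\in V$.
Let $F$ consist of the arcs $a$, say from $u$ to $v$, with $(y_u,y_v)\notin T_a$.
Since $\E[\tilde g_a]\le\zeta+\E[1_{T_a}]$, we have
\begin{equation}
\label{eq:cost}
\Pr[a\in F]\le1-\E[g_a]+2\zeta.
\end{equation}
We claim that
\begin{equation}
\label{eq:cs}
\Pr[(a_1,\ldots,a_k)\text{ avoids }F]^{2^k}\le t(1_{T_{a_1}},\ldots,1_{T_{a_k}}).
\end{equation}
Both sides involve the same $k$ membership conditions.
The difference is that, on the left, positions visiting the same vertex share one variable.
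No two such positions are consecutive, since $M$ has no loops.
Split the positions sharing one variable into two nonempty groups, and give each group its own independent variable.
Fix all other variables, and let $p$ be the probability that the original variable satisfies all conditions involving it.
The two new variables satisfy their conditions with probability at least $p^2$.
By the Cauchy--Schwarz inequality, the overall probability after the split is at least the square of the one before.
Fewer than $k$ splits separate all positions, which proves (\ref{eq:cs}).

Since $1_{T_a}\le\tilde g_a/\zeta$, inequalities (\ref{eq:eta}), (\ref{eq:count}), and (\ref{eq:cs}) show that $F$ fails to be a cover with probability at most $\zeta$.
When it fails, replace it by $A$.
By (\ref{eq:cost}), the expected weight of the resulting cover exceeds the weight of $F'$ by at most $3\zeta w(A)\le\epsilon$.
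\end{proof}

We now supply relations for each of the two cases.

\begin{lemma}
\label{lem:blowup}
Let $I$ be an instance, $\epsilon>0$, and $\kappa:=1/w(A)$.
For every sufficiently large $N$, there is a lift $I'$ with $|\Omega|=N$ whose digraph is an oriented graph and which satisfies $\tau(I')\ge\tau(I)-\epsilon$.
All its arc weights are $(1+o(1))/(\kappa N^2)$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Independently for each unordered pair $\{(u,y),(v,z)\}$ with $u\ne v$, insert at most one arc.
Each arc $a$ of $M$ between $u$ and $v$, in either direction, is the one copied with probability $\kappa w(a)$.
By Hoeffding's inequality and a union bound over the $4^N$ rectangles, $\cut{1_{R_a}-\kappa w(a)}=o(1)$ for all $a$, with probability tending to $1$.
In that event $|R_a|=(1+o(1))\kappa w(a)N^2$ and $\cut{\mu_a-1}=o(1)$.
Apply Lemma \ref{lem:lift}(a) with $B:=2/(\kappa\min_aw(a))$.
\end{proof}

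\begin{lemma}
\label{lem:cayley}
For every $\delta>0$ there are a prime $p$ and a nonempty set $S\subseteq\mathbb{Z}_p$ with the following properties.
No sum of between $1$ and $k$ elements of $S$, repetitions allowed, is zero.
The function $\mu(y,z):=(p/|S|)\,1_S(z-y)$ satisfies $\cut{\mu-1}\le\delta$.
\end{lemma}
\begin{proof}
Let $p>k$ be prime, and draw $d:=\lceil\ln^2p\rceil$ independent uniform elements $s_1,\ldots,s_d$ of $\mathbb{Z}_p$.
Each sum of between $1$ and $k$ of them is uniform.
So a zero sum or a repeated element occurs with probability at most $(kd^k+d^2)/p$.
By Hoeffding's inequality, with probability at least $1-4pe^{-d\delta^2/4}$ we have
\[
\Bigl|\frac1d\sum_{j=1}^de^{2\pi i\,rs_j/p}\Bigr|\le\delta\qquad\text{for all }r\in\mathbb{Z}_p\setminus\{0\}.
\]
For large $p$, some choice meets all these requirements.
The displayed averages bound the operator norm of the kernel $\mu-1$, and hence its cut norm.
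\end{proof}

The next lemma is the key step from instances to digraphs.

\begin{lemma}
\label{lem:realize}
Let $c>0$, and let $I=(M,w,x,\W)$ be an instance with $\tau(I)>c\cdot\mathrm{val}(I)$.
There is $\beta>0$ such that, for every sufficiently large $n$, some oriented graph $D$ on $n$ vertices satisfies $\tau_k(D)\ge c\,\tau_k^*(D)+\beta n^2$.
Moreover, $D$ has a homomorphism to $M$ and no directed cycle shorter than $k$.
\end{lemma}
\begin{proof}
Let $\epsilon:=(\tau(I)-c\cdot\mathrm{val}(I))/4$.
Lemma \ref{lem:blowup} gives a lift $I_0=(M_0,w_0,x_0,\W_0)$ with $\tau(I_0)\ge\tau(I)-\epsilon$.
Here $M_0$ is an oriented graph and $\W_0$ consists of $k$-cycles.
Let $C_1,\ldots,C_r$ be the closed walks of $M_0$ of positive length at most $k$ that are not in $\W_0$.

Every $C\in\W_0$ has at least two arcs that $C_i$ does not use.
Indeed, any $k-1$ arcs of $C$ form a path.
If $C_i$ used them all, it would have exactly one further arc, and this arc would lead from the end of the path to its start.
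As $M_0$ has no parallel arcs, we would get $C_i=C$.

For $i=1,\ldots,r$, define a lift $I_i=(M_i,w_i,x_i,\W_i)$ of $I_{i-1}$ as follows.
Take $\delta$ from Lemma \ref{lem:lift} for $I_{i-1}$ with error $\epsilon/r$, and then take $p$ and $S$ from Lemma \ref{lem:cayley}.
Let $\Omega:=\mathbb{Z}_p$.
If an arc $a$ of $M_{i-1}$ projects to an arc of $C_i$, set $R_a:=\{(y,z)\mid z-y\in S\}$.
Let all other arcs be full.
Every member of $\W_{i-1}$ projects to a member of $\W_0$, so it has at least two full arcs.
Lemma \ref{lem:lift}(b) gives $\tau(I_i)\ge\tau(I_{i-1})-\epsilon/r$.

No closed walk of $M_i$ projects to $C_i$, since it would give a zero sum of at most $k$ elements of $S$.
Later lifts inherit this property.
Consequently, every closed walk of $M_r$ of positive length at most $k$ projects to a $k$-cycle in $\W_0$.
Its projection to each $M_i$ is then a $k$-cycle, which belongs to $\W_i$ by induction on $i$.
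So $\W_r$ consists of all closed walks of $M_r$ of positive length at most $k$.

Finally, apply Lemma \ref{lem:blowup} to $I_r$ with a large $N$, and let $D$ be the resulting oriented graph.
It has no directed cycle shorter than $k$, and the lifted family consists of all its $k$-cycles.
The lifted values are therefore feasible for (LP).
All lifted weights are $(1+o(1))/(\kappa N^2)$ for a fixed $\kappa>0$, so
\[
\tau_k(D)\ge(1-o(1))\,\kappa N^2(\tau(I)-3\epsilon),\qquad
\tau_k^*(D)\le(1+o(1))\,\kappa N^2\,\mathrm{val}(I).
\]
Thus $\tau_k(D)-c\,\tau_k^*(D)\ge(\epsilon-o(1))\kappa N^2$.
The number of vertices of $D$ is a constant times $N$, and adding isolated vertices reaches every large $n$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:exact}, \ref{thm:lower}, and \ref{thm:counter}]
For every $0<c<c_k$, Lemmas \ref{lem:dual} and \ref{lem:realize} give oriented graphs with $\tau_k(D)\ge c\,\tau_k^*(D)+\beta n^2$.
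Hence $\gap_k\ge c_k$, and Lemma \ref{lem:round} completes the proof of Theorem \ref{thm:exact}.
Theorem \ref{thm:lower} now follows from Lemmas \ref{lem:sixty}, \ref{lem:gammalower}, and \ref{lem:asymp}.
The same oriented graphs prove Theorem \ref{thm:counter}, because $\nu_k(D)\le\tau_k^*(D)$.
Taking $c=k/2<\gap_k$ disproves Conjecture \ref{conj}.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Packing and covering in dense digraphs}
Nutov and Yuster \cite{ny} proved that, for fixed $k$, every oriented graph $D$ on $n$ vertices satisfies $\tau_k^*(D)\le\nu_k(D)+o(n^2)$.
Together with Theorems \ref{thm:counter} and \ref{thm:exact}, this identifies the constant that replaces $k/2$ in the asymptotic form of Conjecture \ref{conj}.

\begin{corollary}
The least $c$ such that $\tau_k(D)\le c\,\nu_k(D)+o(n^2)$ holds for oriented graphs on $n$ vertices is $c_k$.
In particular, $\tau_3(D)\le\frac53\nu_3(D)+o(n^2)$, and $\frac53$ cannot be replaced by $1.516$.
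\end{corollary}

\subsection{Covering all short cycles}
One may instead ask to meet every directed cycle of length at most $k$, with one LP constraint for each such cycle.

\begin{corollary}
The integrality gap of this problem lies between $c_k$ and $\gamma k$, and hence equals $\gamma k-O(\sqrt k)$.
For fixed $k$, the problem has a deterministic $5k/9$-approximation algorithm.
\end{corollary}
\begin{proof}
The thresholds (\ref{eq:theta}) sum to at most $1$ on every cycle of length at most $k$, so the proofs in Section \ref{sec:alg} apply.
The oriented graphs of Lemma \ref{lem:realize} have no shorter cycles, so they give the lower bound.
\end{proof}

\subsection{Triangles in tripartite graphs}
For an undirected graph $G$, let $\tau_\triangle(G)$, $\tau_\triangle^*(G)$, and $\nu_\triangle(G)$ be the covering, fractional covering, and packing numbers of its triangles, viewed as sets of edges.
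If $G$ is tripartite, Lov\'asz's theorem \cite{lovasz} gives $\tau_\triangle(G)\le\frac32\tau^*_\triangle(G)$.
Aharoni and Zerbib \cite{az} noted that they knew no example with covering-to-packing ratio above $4/3$, even if one may choose which triangles must be covered.

\begin{corollary}
For every $0<c<3/2$, some tripartite graph $G$ satisfies $\tau_\triangle(G)>c\,\tau^*_\triangle(G)\ge c\,\nu_\triangle(G)$.
\end{corollary}
\begin{proof}
Aharoni, Holzman, and Krivelevich \cite{ahk} constructed a $3$-partite $3$-uniform hypergraph $H$ whose covering number exceeds $c$ times its fractional covering number.
Let $V_1,V_2,V_3$ be its parts.
Let $M$ have vertex set $\mathbb{Z}_3$, with one arc of weight $1$ from $i$ to $i+1$ for each vertex in $V_i$.
Let $\W$ correspond to the edges of $H$, and let $x$ be an optimal fractional cover of $H$.
Apply Lemma \ref{lem:realize} with $k=3$.
Since $D$ has a homomorphism to $M$, its underlying graph $G$ is tripartite, and the triangles of $G$ are exactly the $3$-cycles of $D$.
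\end{proof}

\appendix
\section{The dense model theorem}
\label{app:dense}
We prove Lemma \ref{lem:dense} by the argument of \cite{gowers,rttv}.
Write $\langle g,h\rangle:=\E[gh]$, and let $\mathcal R$ be the convex hull of the functions $\pm1_{S\times T}$ with $S,T\subseteq\Omega$.
Then $\cut h=\max_{\psi\in\mathcal R}\langle h,\psi\rangle$.
The set $\mathcal R$ contains the constant $1$ and is closed under pointwise products, and its members take values in $[-1,1]$.
Write $s^+:=\max\{s,0\}$.
By the minimax theorem and $0\le g\le\mu$,
\[
\min_{0\le\tilde g\le1}\cut{g-\tilde g}
=\max_{\psi\in\mathcal R}\bigl(\langle g,\psi\rangle-\langle1,\psi^+\rangle\bigr)
\le\max_{\psi\in\mathcal R}\langle\mu-1,\psi^+\rangle.
\]
Choose a polynomial $P$ with $|P(s)-s^+|\le\eta/6$ on $[-1,1]$, and let $\Lambda$ be the sum of the absolute values of its coefficients.
Take $0<\delta\le1$ with $\delta\Lambda\le\eta/2$.
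Every power of $\psi$ lies in $\mathcal R$, so $\langle\mu-1,P(\psi)\rangle\le\delta\Lambda\le\eta/2$.
Also $\E|\mu-1|\le2+\delta\le3$, so replacing $P(\psi)$ by $\psi^+$ adds at most $\eta/2$.
The minimum above is therefore at most $\eta$. \qed

\end{document}
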